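\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\jj}{\bm j}
\newcommand{\Cm}{\underline C}
\newcommand{\W}{\widehat W}
\newcommand{\V}{\widehat V}
\newcommand{\Yb}{\overline Y}

\title{Student's $t$-test under multiway clustering with few clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard errors clustered along several dimensions are often computed from a handful of clusters, although their justification requires many. We construct a multiway $t$-test that is valid with any number of clusters. Shocks are Gaussian or mixed Gaussian, exactly or in the limit, but their variances and their correlations within clusters are unrestricted. The test adds interaction terms to the one-way cluster variances and uses the ordinary Student critical value. Its size equals the nominal level at every level up to 5\%, whereas the usual two-way test can reject a true null more than 15\% of the time. The result follows from a general inequality. A studentized linear form in independent, heteroskedastic Gaussian variables has at most Student tails as soon as, on sparse vectors, it does not exceed the largest value of the one-sample $t$-statistic. This extends the theorem of Bakirov and Sz\'ekely to overlapping clusters. It also validates the pigeonhole variance in heteroskedastic two-way random effects models. Finally, in a linear regression with arbitrary clustering, a valid $t$-test with $\nu$ degrees of freedom exists if and only if the coefficient remains identified after any $\nu$ clusters are removed.

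\medskip
\textbf{Keywords:} Multiway clustering, Few clusters, Student's $t$-test, Heterogeneity, Pigeonhole bootstrap.

\medskip
\textbf{JEL codes:} C12, C15, C21, C23.
\end{abstract}

\section{Introduction}

Since Cameron, Gelbach and Miller (2011), it has become common to cluster standard errors along two or more dimensions. At least one of these dimensions is frequently small: ten industries, eight regions, six years. Davezies, D'Haultf\oe uille and Guyonvarch (2018, hereafter DDG) justify multiway clustering when $\Cm$, the smallest number of clusters across dimensions, tends to infinity. Their simulations indicate that the sum of the one-way variances and the pigeonhole bootstrap can both perform well with $\Cm=5$. Their theory does not cover this case, and they point out in their footnote 2 that no fixed-$\Cm$ analysis of multiway clustering was available.

\medskip
With one dimension of clustering, such an analysis exists. Bakirov and Sz\'ekely (2005) proved that the $t$-test remains valid at the 5\% level when independent Gaussian observations have unequal variances. Ibragimov and M\"uller (2010) turned this into a general method of inference with few, heterogeneous clusters. Their argument starts from a partition of the data into independent groups. With two dimensions there is no such partition, because any two cells are linked through a row and a column. One can recover independence by keeping only blocks along a diagonal, but this discards most of the sample and depends on how the clusters are ordered.

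\medskip
This paper develops a fixed-$\Cm$ theory that uses all the cells. Our first result is a general Student inequality. Let $T$ be a linear form and $V$ a nonnegative quadratic form in independent centered Gaussian variables. Suppose that, for each $r\le\nu$,
\[
T^2\le \frac{\nu r}{\nu+1-r}\,V\qquad\text{whenever only $r$ of these variables differ from zero.}
\]
We show that, whatever their variances, the test that compares $T/\sqrt V$ with the quantiles of Student's $t_\nu$ is valid at all levels up to 5\%. Size control, which is a statement about all covariance structures, is thereby reduced to a deterministic inequality.

\medskip
We then verify this inequality under multiway clustering. For any number of dimensions, we obtain an explicit variance estimator that can be used with $t_{\Cm-1}$ critical values, with no restriction on heteroskedasticity or on correlations within clusters. In two dimensions, it is the sum of the two one-way variances plus $(\Cm-2)/2$ times an interaction term. Some correction of this kind is necessary: without it, the size of the nominal 5\% test is at least 15.8\% with five clusters per dimension, and this lower bound rises to 22\% as their number grows. In the two-way random effects model with arbitrary variances, the weight on the interaction term can be set to one, which gives the variance of the pigeonhole bootstrap.

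\medskip
Next, we consider linear regressions with any design and any pattern of overlapping clusters. We show how to rescale a quadratic variance estimator so that Student critical values become valid, and we determine exactly how many degrees of freedom the design allows. Nonlinear estimators and moment conditions are covered when cells are large.

\medskip
The proof of the general inequality has three ingredients. As in the one-way problem, we write the rejection probability as an integral involving a determinant. We then expand this determinant in principal minors. Each minor involves only some of the shocks, and this is where the sparsity condition enters. Last, a convexity argument compares the integral with that of an i.i.d.\ sample of possibly non-integer size. The expansion in minors is familiar from determinantal sampling (see Derezi\'nski and Mahoney, 2021). To our knowledge, its use here, the sparsity condition and the comparison step are new.

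\medskip
Most of the recent literature on multiway clustering lets the number of clusters grow. It includes Davezies et al.\ (2021), MacKinnon, Nielsen and Webb (2021) and, on degenerate and non-Gaussian limits, Menzel (2021), Davezies et al.\ (2025), Hounyo and Lin (2026) and Hounyo et al.\ (2026). The closest finite-sample result is the permutation test of Guo, Toulis and Wang (2026). It needs no Gaussianity, but it requires errors to be exchangeable given the covariates, which excludes the heterogeneity studied here.

\medskip
For one-way clustering with few clusters, we also refer to Bester, Conley and Hansen (2011) and Canay, Romano and Shaikh (2017). Ibragimov and M\"uller (2016), building on Bakirov (1998), treat two-sample comparisons with up to 50 clusters per sample, partly by numerical computation. Hansen (2025) bounds the tails of the jackknife $t$-statistic by those of the Cauchy distribution, a bound of the same type as our case $\nu=1$. P\"otscher and Preinerstorfer (2025) relate the existence of a size-controlling critical value to the behavior of a test along coordinate vectors, and compute this value numerically. By also considering vectors with several nonzero coordinates, we obtain the Student critical value itself.

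\medskip
Section \ref{sec:setup} presents the model and the variance estimators. Section \ref{sec:main} states the general inequality, and Section \ref{sec:appli} applies it. Section \ref{sec:num} compares the lengths of the resulting intervals. All proofs are in the appendix.

\section{The set up}\label{sec:setup}

There are $k$ dimensions of clustering, with $C_i\ge2$ clusters in dimension $i$. Cells are indexed by $\jj=(j_1,\dots,j_k)$, with $1\le j_i\le C_i$. We let $\Pi_C=\prod_iC_i$ and $\Cm=\min_iC_i$. We identify a cluster $g$ with the set of cells that it contains, namely those with a given value of one coordinate. In each cell we observe a real variable $Y_{\jj}$, which may be a cell mean, an estimator or a sample moment.

\begin{hyp}\label{as:dgp}
We have $Y_{\jj}=\theta_0+\sum_g\xi^g_{\jj}$, where the sum is over all clusters in all dimensions, and:
\begin{enumerate}
\item $\xi^g_{\jj}=0$ if $\jj\notin g$;
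\item conditional on some $\sigma$-field $\mathcal G$, the arrays $\xi^g$ are independent, centered and Gaussian.
\end{enumerate}
\end{hyp}

The covariance matrix of each $\xi^g$ is arbitrary. Clusters may thus have very different variances, and a shock may affect the cells of its cluster with different intensities and signs. A shock specific to a cell, or to an intersection of clusters, can be assigned to any cluster that contains it. We impose neither exchangeability nor a nondegeneracy condition.

\medskip
Conditioning on $\mathcal G$ allows for Student, Laplace or symmetric stable shocks, and for volatilities that are dependent across clusters. It also allows for products $\phi_{j_1}\psi_{j_2}$ when the $\phi_{j_1}$ are independent centered Gaussian variables, independent of everything else. Hence the sample mean need not be normal. Some restriction on the shape of the distribution is unavoidable with finitely many clusters (Bahadur and Savage, 1956). As in the one-way case, Gaussianity also arises in the limit when cells are large; see Section \ref{sub:gmm}.

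\medskip
Our variance estimators are built from the analysis of variance of the array. For two arrays, let $\langle A,B\rangle=\Pi_C^{-1}\sum_{\jj}A_{\jj}B_{\jj}$ and $\|A\|^2=\langle A,A\rangle$. Let $M_i$ be the operator that averages an array over its $i$-th index, and let $\Yb$ be the mean of all cells. For a nonempty $e\subset\{1,\dots,k\}$, define
\[
Y^e=\prod_{i\in e}(I-M_i)\prod_{i\notin e}M_i\,Y,\qquad \W_e=\frac{\|Y^e\|^2}{\prod_{i\in e}(C_i-1)}.
\]
The arrays $Y^e$ are orthogonal and sum to $Y-\Yb$. The term $\W_{i}$ is the usual variance estimator for $\Yb$ clustered along dimension $i$, with the correction $C_i/(C_i-1)$. For an integer $1\le\nu\le\Cm-1$, we set
\begin{equation}\label{eq:Vnu}
\V_\nu=\frac1\nu\sum_{e\ne\emptyset}\binom{\nu}{|e|}\W_e .
\end{equation}
Up to normalization, $\V_1=\sum_i\W_i$ is the estimator recommended by DDG. With two dimensions,
\[
\V_\nu=\W_1+\W_2+\frac{\nu-1}{2}\,\W_{12}.
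\]
These estimators are nonnegative and do not depend on the labels of the clusters. Below, $t_\nu$ denotes a Student variable with $\nu$ degrees of freedom and $t_{\nu,p}$ its quantile of order $p$.

\section{A Student inequality}\label{sec:main}

For integers $0\le r\le\nu$, let
\[
f_\nu(r)=\frac{\nu r}{\nu+1-r}.
\]
This is the largest value of the squared one-sample $t$-statistic in a sample of size $\nu+1$ with $r$ nonzero observations. The function $f_\nu$ is increasing and superadditive, and $f_\nu(r)$ is nonincreasing in $\nu$.

\begin{thm}\label{thm:main}
Let $\nu\ge1$ be an integer, $T$ a linear form on $\R^K$ and $V$ a nonnegative quadratic form on $\R^K$. Suppose that, for $r=1,\dots,\nu$,
\begin{equation}\label{eq:sparse}
T(z)^2\le f_\nu(r)\,V(z)\quad\text{for all $z\in\R^K$ with $r$ nonzero coordinates.}
\end{equation}
Let $Z\in\R^K$ have independent centered Gaussian coordinates, with arbitrary variances. Then
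\begin{equation}\label{eq:student}
\Pb\left(T(Z)^2>c^2\,V(Z)\right)\le\Pb\left(|t_\nu|>c\right)
\end{equation}
for all $c>0$ such that $c^2\ge 18$ if $\nu\le2$, and $c^2\ge3\nu/(\nu-2)$ if $\nu\ge3$. In particular, \eqref{eq:student} holds with $c=t_{\nu,1-\alpha/2}$ for every $\nu\ge 1$ and $\alpha\le0.05$.
\end{thm}

The number $K$ of shocks is unrestricted, and $V$ may couple them in any way. This is what makes the theorem applicable to overlapping clusters. By symmetry, each one-sided rejection probability is at most half of the bound.

\medskip
When $K=\nu+1$ and $T/\sqrt V$ is the one-sample $t$-statistic, \eqref{eq:sparse} holds by the definition of $f_\nu$. We then recover the theorem of Bakirov and Sz\'ekely at levels up to 5\% (theirs extends to 8.3\%). With equal variances, \eqref{eq:student} is then an equality, so the bound cannot be improved.

\medskip
Condition \eqref{eq:sparse} has a simple interpretation. For $r=1$, it says that $V$ does not underestimate the contribution of any single shock, so that $\E[V(Z)]\ge\E[T(Z)^2]$. This is enough for one degree of freedom. Further degrees of freedom require that two, three or more shocks cannot offset each other in $V$ while adding up in $T$.

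\medskip
We outline the proof. Put $Q=(\nu V+T^2)/(\nu+1)$. Then \eqref{eq:sparse} says that $T^2\le rQ$ on vectors with $r$ nonzero coordinates, for every $r$. The expansion in principal minors shows that the expectation of $Q$ exceeds that of $T^2$ not only under the law of $Z$, but also under all its exponential tilts by $e^{-uQ/2}$, $u>0$. The rejection probability is an integral over $u$ of quantities attached to these tilted laws. The previous property bounds it by a functional of a single function $h$. We show that $h$ can cross the functions generated by i.i.d.\ samples in only one direction. This bounds the integral by its value for an i.i.d.\ sample of real size $\rho\le\nu+1$, and that value increases with $\rho$.

\section{Applications}\label{sec:appli}

\subsection{Simple averages}

An array generated by $r$ shocks vanishes outside at most $r$ clusters. Its mean over the remaining cells is thus zero, and the Cauchy-Schwarz inequality bounds $\Yb^2$ in terms of the $\W_e$. The binomial weights in \eqref{eq:Vnu} turn this bound into \eqref{eq:sparse}.

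\begin{thm}\label{thm:multi}
Suppose that Assumption \ref{as:dgp} holds. For every $1\le\nu\le\Cm-1$ and $\alpha\le0.05$,
\[
\Pb\left(|\Yb-\theta_0|>t_{\nu,1-\alpha/2}\,\V_\nu^{1/2}\right)\le\alpha .
\]
If $\nu=\Cm-1$, the bound is attained by a distribution satisfying Assumption \ref{as:dgp}.
\end{thm}

The theorem holds for any $k$ and for as few as two clusters per dimension. The choice $\nu=\Cm-1$ gives the same critical value as if there were a single dimension with $\Cm$ i.i.d.\ Gaussian clusters. Smaller values of $\nu$ trade a larger critical value against a smaller weight on the interactions. The value of $\nu$ should be fixed before looking at the outcomes.

\medskip
For $\nu=1$, the theorem shows that the estimator of DDG is always valid with Cauchy critical values. Its worst-case tails are indeed of Cauchy type.

\begin{prop}\label{prop:fail}
Let $k=2$. For all $C_1,C_2\ge2$, there is a Gaussian array satisfying Assumption \ref{as:dgp} such that, for all $c>0$,
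\[
\Pb\left(|\Yb-\theta_0|>c\,\V_1^{1/2}\right)=\frac2\pi\arctan\frac1{\sqrt2\,c}.
\]
\end{prop}

With $c=t_{\Cm-1,0.975}$, this probability is about 0.16 for $\Cm=5$, 0.19 for $\Cm=10$ and 0.22 in the limit. The estimator of Cameron et al.\ (2011) and the largest-of-three estimator studied by Davezies et al.\ (2025) never exceed $\V_1$. The corresponding tests therefore reject at least as often. The array in the proposition is not exchangeable, so there is no conflict with the asymptotic results of these papers.

\medskip
The protection offered by Theorem \ref{thm:multi} costs nothing to first order when clusters are many.

\begin{prop}\label{prop:large}
Suppose that $(Y_{\jj})$ satisfies Assumption 1 of DDG with one observation per cell, $\E[Y_{\jj}]=\theta_0$ and $\E[Y_{\jj}^2]<\infty$, and that the asymptotic variance of $\sqrt{\Cm}(\Yb-\theta_0)$ is positive. Then the interval $\Yb\pm t_{\nu,1-\alpha/2}\V_\nu^{1/2}$ has asymptotic coverage at least $1-\alpha$, for any sequence $\nu\le\Cm-1$. If $\nu\to\infty$ and $\nu/\Cm\to0$, its coverage tends to $1-\alpha$, and the ratio of its length to that of the interval of DDG tends to one in probability.
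\end{prop}

The same interval is thus valid for Gaussian shocks with any number of clusters, and for general exchangeable shocks with many clusters.

\subsection{Random effects and the pigeonhole variance}

A smaller variance estimator suffices when the shock of a cluster shifts all its cells equally. We consider a Gaussian version of the heteroskedastic model of Owen (2007).

\begin{hyp}\label{as:re}
We have $k=2$ and $Y_{\jj}=\theta_0+a_{j_1}+b_{j_2}+\varepsilon_{\jj}$. Conditional on some $\sigma$-field, all the variables $a_{j_1}$, $b_{j_2}$ and $\varepsilon_{\jj}$ are independent, centered and Gaussian, with arbitrary variances.
\end{hyp}

The variance of $\Yb$ under the pigeonhole bootstrap is $\|Y^1\|^2/C_1+\|Y^2\|^2/C_2+\|Y^{12}\|^2/(C_1C_2)$. Replacing each $C_i$ by $C_i-1$ gives
\[
\V_{\rm pig}=\W_1+\W_2+\W_{12}.
\]

\begin{thm}\label{thm:pig}
Suppose that Assumption \ref{as:re} holds. For every $\alpha\le0.05$,
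\[
\Pb\left(|\Yb-\theta_0|>t_{\Cm-1,1-\alpha/2}\,\V_{\rm pig}^{1/2}\right)\le\alpha,
\]
and the bound is attained by a distribution satisfying Assumption \ref{as:re}.
\end{thm}

Assumption \ref{as:re} includes the baseline simulation design of DDG. The theorem gives a finite-sample counterpart to their findings, and shows that unequal variances do not overturn it.

\medskip
The term $\W_{12}$ cannot be dropped at all levels. Suppose that only the first row, the first column and their common cell receive a shock, and let $A$, $B$ and $D$ be the contributions of these shocks to $\Yb$. Then $\Yb-\theta_0=A+B+D$ and $\V_1=(A+D)^2+(B+D)^2$. The form $\V_1$ vanishes on a line on which $A+B+D$ does not. The rejection probability is therefore at least of order $c^{-2}$, which exceeds the $t_{\Cm-1}$ tail for large $c$ when $\Cm\ge4$.

\subsection{Linear models}\label{sub:lin}

We now turn to $y=X\beta+\varepsilon\in\R^n$, where $X$ is fixed and the parameter of interest is $\theta_0=\lambda'\beta$. Clusters are here arbitrary subsets of the observations. This covers unbalanced multiway designs, empty cells and dyadic data.

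\begin{hyp}\label{as:lin}
We have $\varepsilon=\sum_g\xi^g$, where the vector $\xi^g$ vanishes outside cluster $g$. Conditional on some $\sigma$-field, the $\xi^g$ are independent, centered and Gaussian.
\end{hyp}

Let $\widehat\theta=a'y$ be a linear unbiased estimator, so that $X'a=\lambda$. We call \emph{quadratic variance estimator} any $\V=y'Ay$ with $A$ positive semidefinite and $AX=0$. For a set $S$ of clusters, let $O(S)$ be the set of observations that belong to at least one of them. Define
\[
R(S)=\sup\left\{\frac{(a'x)^2}{x'Ax}:\ x\text{ vanishes outside }O(S),\ a'x\ne0\right\},\qquad
\Gamma_\nu=\max_{1\le|S|\le\nu}\frac{R(S)}{f_\nu(|S|)},
\]
with $\sup\emptyset=0$. When finite, $R(S)$ equals $a_O'(A_{OO})^{+}a_O$, where $O=O(S)$ and $+$ denotes the Moore-Penrose inverse. Hence $\Gamma_\nu$ is computed from the design alone.

\begin{thm}\label{thm:lin}
Let $\nu\ge1$ be an integer.
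\begin{enumerate}
\item If Assumption \ref{as:lin} holds and $\Gamma_\nu<\infty$, then for every $\alpha\le0.05$,
\[
\Pb\left(|\widehat\theta-\theta_0|>t_{\nu,1-\alpha/2}\,(\Gamma_\nu\V)^{1/2}\right)\le\alpha .
\]
\item The following statements are equivalent.
\begin{enumerate}
\item For every $S$ with $|S|\le\nu$, $\theta_0$ is estimable from the observations outside $O(S)$.
\item There is a quadratic variance estimator $\V$ such that $\Pb(|\widehat\theta-\theta_0|>t_{\nu,1-\alpha/2}\V^{1/2})\le\alpha$ for all $\alpha\le0.05$ and all distributions satisfying Assumption \ref{as:lin}.
\end{enumerate}
\end{enumerate}
\end{thm}

The second part identifies the degrees of freedom of a clustered regression. They equal the smallest number of clusters whose removal destroys identification, minus one. For the mean of a complete array, this number is $\Cm-1$, as in Theorem \ref{thm:multi}. No estimation cluster by cluster is required.

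\medskip
As another example, consider the difference between the means of two samples of $q_1$ and $q_2$ independent clusters. The degrees of freedom are then $\nu=\min(q_1,q_2)-1$. Let $\V$ be the sum of the two usual variance estimators. If the data vanish outside $r_1$ and $r_2$ clusters of the two samples, the Cauchy-Schwarz inequality bounds $\widehat\theta^{\,2}$ by $(f_\nu(r_1)+f_\nu(r_2))\V\le f_\nu(r_1+r_2)\V$. Thus $\Gamma_\nu\le1$, and the two-sample test of Ibragimov and M\"uller (2016) is valid at levels up to 5\% for all $q_1,q_2\ge2$.

\subsection{Nonlinear estimators and moment conditions}\label{sub:gmm}

Finally, we keep $C_1,\dots,C_k$ fixed and let the cells grow with an index $n$. Let $S_{n,\jj}$ be a statistic of cell $\jj$. One example is $\widehat\theta_{\jj}-\theta_0$, where $\widehat\theta_{\jj}$ is a possibly nonlinear estimator computed within the cell. Another is the sum over the cell of a scalar moment function evaluated at $\theta_0$. In this second case, $\theta_0$ need not be identified within cells, some cells may be empty, and confidence sets are obtained by test inversion.

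\begin{hyp}\label{as:asy}
~
\begin{enumerate}
\item For each $n$, there are finitely many independent random elements, each attached to one cluster, such that $S_{n,\jj}$ is a function of those attached to the clusters containing $\jj$.
\item For some constants $a_n>0$, $(a_nS_{n,\jj})_{\jj}$ converges in distribution to $\mathcal N(0,\Sigma)$, where the entries of $\Sigma$ have a positive sum.
\end{enumerate}
\end{hyp}

The first condition is the Aldous-Hoover structure used by DDG, without identical distributions. The rate $a_n$ and the matrix $\Sigma$ are unknown.

\begin{prop}\label{prop:asy}
Suppose that Assumption \ref{as:asy} holds, and compute $\V_\nu$ from the array $S_n$. For every $1\le\nu\le\Cm-1$ and $\alpha\le0.05$,
\[
\limsup_{n\to\infty}\Pb\left(|\overline S_n|>t_{\nu,1-\alpha/2}\,\V_\nu^{1/2}\right)\le\alpha .
\]
\end{prop}

\section{Numerical comparisons}\label{sec:num}

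We evaluate the cost of robustness in the baseline design of DDG. It satisfies Assumption \ref{as:re} with $C_1=C_2=C$ and constant variances $\sigma_a^2=\sigma_b^2=0.2$ and $\sigma_\varepsilon^2=0.6$. All the variance estimators that we compare have an expectation of the form
\[
\frac{\sigma_a^2+\sigma_b^2}{C}+m\,\frac{\sigma_\varepsilon^2}{C^2}.
\]
We have $m=2$ for $\V_1$, $m=3$ for $\V_{\rm pig}$ and $m=(\nu+3)/2$ for $\V_\nu$. The one-way $t$-test applied to $\nu+1$ diagonal blocks of equal size has $m=\nu+1$. Table \ref{tab} reports the critical value times the square root of this expectation. Its entries come from these formulas and from Proposition \ref{prop:fail}, not from simulations.

\begin{table}[h]
\centering
\caption{Root mean square half-length of nominal 95\% intervals}\label{tab}
\medskip
\begin{tabular}{llcccc}
\hline\hline
Interval & Valid under & $C=5$ & $C=10$ & $C=30$ & $C=100$\\
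 & & $\nu=4$ & $\nu=9$ & $\nu=9$ & $\nu=19$\\
\hline
$\V_1$ with $t_{C-1}$ & & 0.99 & 0.52 & 0.248 & 0.127\\
$\V_{\rm pig}$ with $t_{C-1}$ & Assumption \ref{as:re} & 1.08 & 0.54 & 0.253 & 0.128\\
$\V_\nu$ with $t_\nu$ & Assumption \ref{as:dgp} & 1.12 & 0.62 & 0.298 & 0.143\\
Diagonal blocks with $t_\nu$ & Assumption \ref{as:dgp} & 1.24 & 0.72 & 0.320 & 0.151\\
\hline
\multicolumn{2}{l}{Lower bound on the size of the first test} & 0.16 & 0.19 & 0.21 & 0.22\\
\hline\hline
\end{tabular}
\end{table}

With five clusters per dimension, validity under arbitrary heteroskedasticity of the random effects lengthens the interval by 9\%. Validity under all of Assumption \ref{as:dgp} lengthens it by 13\%. Both intervals are shorter than the one based on the diagonal, and both are centered at the full-sample mean.

\section{Conclusion}

Student critical values can be used under multiway clustering with any number of clusters and unrestricted heterogeneity, provided that the variance estimator satisfies a deterministic inequality on sparse data. We have given explicit estimators with this property for averages, and characterized the regression designs for which one exists. Three questions remain open. We do not know the smallest interaction weights that control size at a single given level. We do not treat joint hypotheses. And our assumptions exclude interactive effects whose factors are correlated with the additive effects in both dimensions, which remain the subject of many-cluster theory.

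\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bahadur, R. R. and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics} 27.
\item Bakirov, N. K. (1998). Nonhomogeneous samples in the Behrens-Fisher problem. \emph{Journal of Mathematical Sciences} 89.
\item Bakirov, N. K. and G. J. Sz\'ekely (2005). Student's $t$-test for Gaussian scale mixtures. \emph{Zapiski Nauchnykh Seminarov POMI} 328.
\item Bester, C. A., T. G. Conley and C. B. Hansen (2011). Inference with dependent data using cluster covariance estimators. \emph{Journal of Econometrics} 165.
\item Cameron, A. C., J. B. Gelbach and D. L. Miller (2011). Robust inference with multiway clustering. \emph{Journal of Business \& Economic Statistics} 29.
\item Canay, I. A., J. P. Romano and A. M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85.
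\item Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{IEEE MILCOM}.
\item Davezies, L., X. D'Haultf\oe uille and Y. Guyonvarch (2018). Asymptotic results under multiway clustering. arXiv:1807.07925.
\item Davezies, L., X. D'Haultf\oe uille and Y. Guyonvarch (2021). Empirical process results for exchangeable arrays. \emph{Annals of Statistics} 49.
\item Davezies, L., X. D'Haultf\oe uille and Y. Guyonvarch (2025). Analytic inference with two-way clustering. arXiv:2506.20749.
\item Derezi\'nski, M. and M. W. Mahoney (2021). Determinantal point processes in randomized numerical linear algebra. \emph{Notices of the AMS} 68.
\item Guo, W., P. Toulis and Y. Wang (2026). Finite-sample valid permutation inference under multi-way clustering. arXiv:2601.08610.
\item Hansen, B. E. (2025). Jackknife standard errors for clustered regression. Working paper.
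\item Hounyo, U. and J. Lin (2026). Bootstrap inference under general two-way clustering with serially and spatially dependent common effects. arXiv:2605.00709.
\item Hounyo, U., J. Lin, X. Song and H. Wang (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.
\item Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business \& Economic Statistics} 28.
\item Ibragimov, R. and U. K. M\"uller (2016). Inference with few heterogeneous clusters. \emph{Review of Economics and Statistics} 98.
\item MacKinnon, J. G., M. \O. Nielsen and M. D. Webb (2021). Wild bootstrap and asymptotic inference with multiway clustering. \emph{Journal of Business \& Economic Statistics} 39.
\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89.
\item Owen, A. B. (2007). The pigeonhole bootstrap. \emph{Annals of Applied Statistics} 1.
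\item P\"otscher, B. M. and D. Preinerstorfer (2025). Valid heteroskedasticity robust testing. \emph{Econometric Theory} 41.
\end{list}

\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

Condition \eqref{eq:sparse} is preserved when coordinates are rescaled, so we may assume that $Z\sim\mathcal N(0,I_K)$. Let
\[
q=\nu+1,\qquad Q=\frac{\nu V+T^2}{q},\qquad x^2=\frac{qc^2}{\nu+c^2}<q,\quad x>0.
\]
Then $T^2>c^2V$ if and only if $T^2>x^2Q$. We have $T^2\le qQ$ everywhere. For $r\le\nu$, the inequality $T^2\le f_\nu(r)V$ is equivalent to $T^2\le rQ$. Writing $T(z)=t'z$ and $Q(z)=z'Hz$, we therefore have
\begin{equation}\label{eq:loewner}
tt'\preceq qH,\qquad t_At_A'\preceq|A|\,H_A\quad\text{for all }A\subset\{1,\dots,K\}.
\end{equation}
Here $t_A$ and $H_A$ are the subvector and the principal submatrix indexed by $A$, and $\preceq$ is the positive semidefinite order.

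\medskip
By \eqref{eq:loewner}, $t$ lies in the range of $H$. Let $s_a$ be the positive eigenvalues of $H$, with orthonormal eigenvectors $\gamma_a$, and let $m_a=(t'\gamma_a)^2/s_a$. Then $M=\sum_am_a$ is the smallest constant such that $T^2\le MQ$, so that $M\le q$. If $M\le x^2$, the probability $p=\Pb(T^2>x^2Q)$ is zero. We assume from now on that $M>x^2$. For $u>0$, define $z_a=us_a/(1+us_a)$ and
\[
h(u)=u\,t'(I+uH)^{-1}t=\sum_am_az_a,\qquad
\ell(u)=\int_0^u h(w)\frac{dw}{w}=-\sum_am_a\log(1-z_a).
\]
The function $h$ increases from $0$ to $M$, and $\ell$ increases from $0$ to $\infty$. Let $u_0$ solve $h(u_0)=x^2$.

\medskip
\textbf{1. An integral formula.} The matrix $x^2H-tt'$ has exactly one negative eigenvalue, say $-\lambda_0$. Denote the others by $\lambda_1,\dots,\lambda_{K-1}\ge0$. For a standard normal variable $N$ and $b\ge0$, Craig's (1991) formula reads
\[
\Pb(|N|>b)=\frac2\pi\int_0^{\pi/2}\exp\left(-\frac{b^2}{2\sin^2\phi}\right)d\phi .
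\]
With $N_0,\dots,N_{K-1}$ independent and standard normal, it gives
\[
p=\Pb\Big(\lambda_0N_0^2>\sum_{i\ge1}\lambda_iN_i^2\Big)
=\frac2\pi\int_0^{\pi/2}\prod_{i\ge1}\Big(1+\frac{\lambda_i}{\lambda_0\sin^2\phi}\Big)^{-1/2}d\phi .
\]
The substitution $w=1/(\lambda_0\sin^2\phi)$ yields
\[
p=\frac1\pi\int_{1/\lambda_0}^\infty\Big[(\lambda_0w-1)\prod_{i\ge1}(1+\lambda_iw)\Big]^{-1/2}\frac{dw}{w}.
\]
The bracket equals $-\det(I+w(x^2H-tt'))$. With $u=x^2w$, the matrix determinant lemma shows that it also equals $\det(I+uH)\,(h(u)/x^2-1)$. It is positive exactly when $u>u_0$. Hence
\begin{equation}\label{eq:integral}
p=\frac1\pi\int_{u_0}^\infty\det(I+uH)^{-1/2}\Big(\frac{h(u)}{x^2}-1\Big)^{-1/2}\frac{du}{u}.
\end{equation}

\textbf{2. Expansion in principal minors.} We first show that
\[
\det(H_A+t_At_A')\le(1+|A|)\det H_A .
\]
If $H_A$ is nonsingular, this follows from the determinant lemma, because \eqref{eq:loewner} gives $t_A'H_A^{-1}t_A\le|A|$. If $H_A$ is singular, \eqref{eq:loewner} shows that $t_A$ is orthogonal to its kernel, and both sides vanish.

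Next, recall that $\det(I+uB)=\sum_Au^{|A|}\det B_A$ for any square matrix $B$, the empty minor being one. Therefore
\begin{align*}
\det(I+uH)\,(1+h(u))&=\det(I+u(H+tt'))\\
&\le\sum_A(1+|A|)\,u^{|A|}\det H_A
=\det(I+uH)+u\frac{d}{du}\det(I+uH).
\end{align*}
Thus $h(u)\le u\frac d{du}\log\det(I+uH)$. By integration, $\log\det(I+uH)\ge\ell(u)$.

From now on we regard $h$ as a function of $\ell$, and we let $\ell_0=\ell(u_0)$. Since $d\ell=h\,du/u$, \eqref{eq:integral} implies
\begin{equation}\label{eq:bound}
p\le\frac1\pi\int_{\ell_0}^\infty e^{-\ell/2}\,\psi(h(\ell))\,d\ell,\qquad
\psi(h)=\frac{x}{h\sqrt{h-x^2}} .
\end{equation}
The function $\psi$ is decreasing on $(x^2,\infty)$.

\medskip
\textbf{3. Comparison with an i.i.d.\ sample of real size.} For $\rho>0$, let $h_\rho(\ell)=\rho(1-e^{-\ell/\rho})$. We have $\partial_\ell h_\rho=1-h_\rho/\rho$ and $\partial_\rho h_\rho>0$ for $\ell>0$. Define also
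\[
\Lambda(z)=-\frac{\log(1-z)}z=\sum_{i\ge0}\frac{z^i}{i+1},\qquad
\overline z=\sum_a\frac{m_az_a}{h}\,z_a .
\]
The function $\Lambda$ is convex and increases from $1$ to $\infty$ on $(0,1)$, with a positive derivative. The weights $m_az_a/h$ sum to one. Since $u\,dz_a/du=z_a(1-z_a)$, and by Jensen's inequality,
\[
\frac{dh}{d\ell}=1-\overline z,\qquad
\frac\ell h=\sum_a\frac{m_az_a}{h}\Lambda(z_a)\ge\Lambda(\overline z).
\]
There is thus a unique $y=y(\ell)\in[\overline z,1)$ such that $\Lambda(y)=\ell/h$, and it is differentiable in $\ell$. Let $\rho(\ell)=h/y$. Then $\ell/\rho(\ell)=-\log(1-y)$, so that $h(\ell)=h_{\rho(\ell)}(\ell)$. Differentiating this identity gives
\[
1-\overline z=1-y+\partial_\rho h_\rho(\ell)\,\rho'(\ell).
\]
Because $y\ge\overline z$, the function $\rho(\ell)$ is nondecreasing. As $\ell\to\infty$, we have $h\to M$ and $y\to1$, so $\rho(\ell)\to M$. It follows that $\rho_0=\rho(\ell_0)$ belongs to $(x^2,q]$. Moreover, $h(\ell)\ge h_{\rho_0}(\ell)>x^2$ for all $\ell>\ell_0$, and $h_{\rho_0}(\ell_0)=x^2$.

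We can therefore replace $h$ by $h_{\rho_0}$ in \eqref{eq:bound}. After the change of variable $v=h_{\rho_0}(\ell)$, we obtain $p\le P(\rho_0)$, where
\begin{equation}\label{eq:P}
P(\rho)=\frac x\pi\int_{x^2}^\rho\Big(1-\frac v\rho\Big)^{\rho/2-1}\frac{dv}{v\sqrt{v-x^2}} .
\end{equation}

\textbf{4. Conclusion.} Apply the previous steps to $K=q$, $H=I$ and $t=(1,\dots,1)'$. In this case $\det(I+uH)=e^{\ell}$ and $h=h_q$, so all the inequalities are equalities. Also, $T/\sqrt V$ is the one-sample $t$-statistic. Hence $P(q)=\Pb(|t_\nu|>c)$.

If $\nu\ge3$, the condition on $c$ is equivalent to $x^2\ge3$. If $\nu\le2$, it implies $x^2>1.89$ and $1-x^2/q=\nu/(\nu+c^2)\le1/10$. In both cases, Lemma \ref{lem:mono} gives $P(\rho_0)\le P(q)$, which proves \eqref{eq:student}.

It remains to check that $t_{\nu,0.975}^2$ exceeds the threshold. For $\nu\le2$, it is larger than $18.5$. For $\nu=3$ and $\nu=4$, it is larger than $10.1$ and $7.7$, against thresholds of $9$ and $6$. For $5\le\nu\le9$, it is larger than $5.1$ and the threshold is at most $5$. For $\nu\ge10$, it is larger than $3.84$ and the threshold is at most $3.75$. \hfill$\square$

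\subsection{Proof of Theorem \ref{thm:multi}}

Neither $\V_\nu$ nor $\Yb-\theta_0$ changes if we subtract $\theta_0$ from the data, so we take $\theta_0=0$. Conditional on $\mathcal G$, the array $Y$ is distributed as $\sum_{a=1}^KZ_a\phi_a$, where the $Z_a$ are independent standard normal variables and each array $\phi_a$ vanishes outside a single cluster. Then $\Yb$ is a linear form in $Z$ and $\V_\nu$ is a nonnegative quadratic form. As $f_\nu$ is increasing, Theorem \ref{thm:main} applies once we prove the following: if an array $Y$ vanishes outside $r\le\nu$ clusters, then $\Yb^2\le f_\nu(r)\V_\nu$.

Suppose that $r_i$ of these clusters lie in dimension $i$. Define $u_i$ on $\{1,\dots,C_i\}$ by $u_i=-1$ on these $r_i$ clusters and $u_i=r_i/(C_i-r_i)$ elsewhere. This function has mean zero and mean square $r_i/(C_i-r_i)$. For $e\ne\emptyset$, let $u^e_{\jj}=\prod_{i\in e}u_i(j_i)$. The array $\prod_i(1+u_i(j_i))$ vanishes wherever $Y$ does not. Hence
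\[
0=\Yb+\sum_{e\neq\emptyset}\langle u^e,Y\rangle=\Yb+\sum_{e\ne\emptyset}\langle u^e,Y^e\rangle .
\]
Only the subsets of $E=\{i:r_i\ge1\}$ contribute, and these satisfy $|e|\le\nu$. Because $C_i-1\ge\nu$,
\[
\langle u^e,Y^e\rangle^2\le\W_e\prod_{i\in e}\frac{(C_i-1)r_i}{C_i-r_i}\le\W_e\prod_{i\in e}f_\nu(r_i).
\]
By the Cauchy-Schwarz inequality and Lemma \ref{lem:comb},
\[
\Yb^2\le\V_\nu\sum_{\emptyset\ne e\subset E}\nu\binom\nu{|e|}^{-1}\prod_{i\in e}f_\nu(r_i)\le f_\nu(r)\,\V_\nu .
\]
The first claim follows by integrating over $\mathcal G$.

For the second claim, choose $i$ with $C_i=\Cm$ and let $Y_{\jj}=\theta_0+a_{j_i}$, with i.i.d.\ standard normal $a_1,\dots,a_{\Cm}$. Then $\W_e=0$ for $e\ne\{i\}$, and the test is the ordinary $t$-test based on these $\Cm$ variables. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:fail}}

Let $p_i=C_i\,1\{j_i=1\}-1$ for $i=1,2$. These arrays have mean zero and $\|p_i\|^2=C_i-1$. With $A$ and $B$ independent and standard normal, set
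\[
Y-\theta_0=A(1+p_1)(1-p_2)+B(1-p_1)(1+p_2).
\]
The first term vanishes outside the first row and the second outside the first column, so Assumption \ref{as:dgp} holds. Moreover,
\[
Y-\theta_0=(A+B)(1-p_1p_2)+(A-B)(p_1-p_2).
\]
Hence $\Yb-\theta_0=A+B$ and $\V_1=2(A-B)^2$. The result follows because $(A+B)/|A-B|$ has the standard Cauchy distribution. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:large}}

By Theorem 3.1 and Proposition 4.1 of DDG, $(\Yb-\theta_0)/\V_1^{1/2}$ is asymptotically standard normal and $\Cm\,\V_1$ converges in probability to a positive constant. The first claim follows, since $\V_\nu\ge\V_1$ and the Student critical value exceeds the normal one.

Next, $Y^e$ is an orthogonal projection of $Y-\theta_0$, so that $\E\|Y^e\|^2\le\mathrm{Var}(Y_{\jj})$. Therefore
\[
\Cm\,\E\left[\V_\nu-\V_1\right]\le\mathrm{Var}(Y_{\jj})\sum_{|e|\ge2}\frac{\Cm\,\nu^{|e|-1}}{(\Cm-1)^{|e|}},
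\]
which tends to zero if $\nu/\Cm\to0$. If also $\nu\to\infty$, the Student critical value converges to the normal one. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:pig}}

Take $\theta_0=0$, $q=\Cm$ and $\nu=q-1$. We check \eqref{eq:sparse}. Let $Y$ be a linear combination of the indicators of $r_1$ rows, $r_2$ columns and $s$ cells. Write $r'=r_1+r_2$ and suppose that $r=r'+s\le\nu$. Define $u_1$ and $u_2$ from these rows and columns as in the proof of Theorem \ref{thm:multi}. We look for an array
\[
w_{\jj}=1+u_1(j_1)+u_2(j_2)+\zeta_{\jj}
\]
orthogonal to $Y$, where all row and column means of $\zeta$ are zero. Any such $w$ has mean zero on the selected rows and columns. It thus suffices that $\zeta_{\jj}=\tau_{\jj}$ on the $s$ selected cells, with $\tau_{\jj}=-1-u_1(j_1)-u_2(j_2)$. These values satisfy
\[
|\tau_{\jj}|\le1+\frac{r_1}{q-r_1}+\frac{r_2}{q-r_2}\le\frac q{q-r'} .
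\]

If $s=0$, take $\zeta=0$. Otherwise, let $D=(C_1-1)(C_2-1)$ and, for each selected cell $\bm l$, define
\[
\chi^{\bm l}_{\jj}=\left(C_11\{j_1=l_1\}-1\right)\left(C_21\{j_2=l_2\}-1\right).
\]
These arrays have zero row and column means, and $\langle\chi^{\bm l},\zeta\rangle=\zeta_{\bm l}$ for every $\zeta$ with this property. Their Gram matrix is $DG$, where $G$ has unit diagonal. The off-diagonal entries of $G$ are $-1/(C_1-1)$, $-1/(C_2-1)$ or $1/D$, hence at most $1/\nu$ in absolute value. By Gershgorin's theorem, the eigenvalues of $G$ are at least $1-(s-1)/\nu=(q-s)/\nu>0$. There is therefore a solution $\zeta$ in the span of the $\chi^{\bm l}$, and
\[
D\|\zeta\|^2=\tau'G^{-1}\tau\le\frac{\nu sq^2}{(q-s)(q-r')^2}\le\frac{\nu sq}{(q-r)(q-r')}=f_\nu(r)-f_\nu(r').
\]
The second inequality uses $(q-s)(q-r')\ge q(q-r)$.

Now $0=\langle w,Y\rangle=\Yb+\langle u_1,Y^1\rangle+\langle u_2,Y^2\rangle+\langle\zeta,Y^{12}\rangle$. By the Cauchy-Schwarz inequality and the superadditivity of $f_\nu$,
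\[
\Yb^2\le\left(f_\nu(r_1)+f_\nu(r_2)+D\|\zeta\|^2\right)\V_{\rm pig}\le f_\nu(r)\,\V_{\rm pig}.
\]
Theorem \ref{thm:main}, applied conditionally, gives the bound. It is attained by the same distribution as in Theorem \ref{thm:multi}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lin}}

We have $\widehat\theta-\theta_0=a'\varepsilon$ and $\V=\varepsilon'A\varepsilon$.

\medskip
\textbf{1. Validity.} Conditionally, $\varepsilon$ is distributed as $\sum_bZ_b\phi_b$, where the $Z_b$ are independent standard normal variables and each $\phi_b$ vanishes outside one cluster. A combination $x$ of $r\le\nu$ of the $\phi_b$ vanishes outside $O(S)$ for some $S$ with $1\le|S|\le r$. Hence $(a'x)^2\le f_\nu(r)\Gamma_\nu\,x'Ax$, and Theorem \ref{thm:main} applies.

\medskip
\textbf{2. (a) implies (b).} For $1\le|S|\le\nu$, let $a_S'y$ be an unbiased estimator of $\theta_0$ such that $a_S$ vanishes on $O(S)$. Define $A=\sum_S(a-a_S)(a-a_S)'$, which satisfies $AX=0$. If $x$ vanishes outside $O(S)$, then $(a'x)^2=((a-a_S)'x)^2\le x'Ax$. Thus $\Gamma_\nu\le1$, and (b) follows from the first part.

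\medskip
\textbf{3. (b) implies (a).} Suppose that (a) fails for a set $S$ of $r\le\nu$ clusters. There is then a vector $\gamma$ such that $\lambda'\gamma=1$ and $X\gamma$ vanishes outside $O(S)$. Write $X\gamma=\sum_{g\in S}d_g$, where $d_g$ vanishes outside $g$. Let $\varepsilon=\sum_{g\in S}Z_gd_g$, with independent standard normal $Z_g$. This distribution satisfies Assumption \ref{as:lin}.

Let $\overline Z$ be the mean of the $Z_g$, and $\eta=\sum_g(Z_g-\overline Z)d_g$. Since $a'X\gamma=1$ and $AX=0$, any quadratic variance estimator satisfies
\[
\widehat\theta-\theta_0=\overline Z+a'\eta,\qquad\V=\eta'A\eta .
\]
For some $\delta>0$ and all $c\ge1$, the event $\{|\widehat\theta-\theta_0|>c\V^{1/2}\}$ therefore contains
\[
\Big\{\overline Z\ge1,\ \sum_g(Z_g-\overline Z)^2\le\delta/c^2\Big\}.
\]
The latter has probability at least a positive constant times $c^{-(r-1)}$. As $\Pb(|t_\nu|>c)=O(c^{-\nu})$ and $r-1<\nu$, (b) fails for small $\alpha$. \hfill$\square$

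\subsection{Proof of Proposition \ref{prop:asy}}

Let $\mathcal K$ be the set of matrices $\sum_g\Sigma_g$, where $\Sigma_g$ is positive semidefinite and vanishes outside $g\times g$. This set is closed, since each $\Sigma_g$ is bounded by the sum. We show that $\Sigma\in\mathcal K$.

Let $B_n$ be the array $a_nS_n$ with entries truncated at $\pm L$. Reveal the independent elements of Assumption \ref{as:asy}.1 one at a time. This writes $B_n-\E[B_n]$ as a sum of orthogonal martingale increments. By independence, the increment due to an element attached to $g$ vanishes at all cells outside $g$. Thus the covariance matrix of $B_n$ belongs to $\mathcal K$. Letting $n\to\infty$ and then $L\to\infty$, we obtain $\Sigma\in\mathcal K$.

It follows that the limit $\mathcal N(0,\Sigma)$ is the law of an array $Y$ that satisfies Assumption \ref{as:dgp} with $\theta_0=0$. Moreover, $\Pb(\Yb=0)=0$. Let $c=t_{\nu,1-\alpha/2}$. The test is scale invariant, so by the portmanteau theorem the upper limit in the statement is at most $\Pb(\Yb^2\ge c^2\V_\nu)$, computed under the limit law. For $0<c'<c$, this is at most $\Pb(\Yb^2>c'^2\V_\nu)$. Since $c^2$ strictly exceeds the threshold of Theorem \ref{thm:main}, the proof of Theorem \ref{thm:multi} bounds this probability by $\Pb(|t_\nu|>c')$ for $c'$ close to $c$. We conclude by letting $c'\uparrow c$. \hfill$\square$

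\section{Technical lemmas}

\begin{lem}\label{lem:mono}
Let $x^2<q$, and suppose that either (i) $x^2\ge3$, or (ii) $x^2>1.89$ and $1-x^2/q\le1/10$. Then the function $P$ defined by \eqref{eq:P} is nondecreasing on $(x^2,q]$.
\end{lem}

\begin{lem}\label{lem:comb}
Let $(r_i)_{i\in E}$ be positive integers with sum $r\le\nu$. Then
\[
\sum_{\emptyset\ne e\subset E}\nu\binom\nu{|e|}^{-1}\prod_{i\in e}f_\nu(r_i)\le f_\nu(r),
\]
with equality if all the $r_i$ equal one.
\end{lem}

\subsection{Proof of Lemma \ref{lem:mono}}

\textbf{Case (i).} Here $\rho>3$. The integrand of \eqref{eq:P} vanishes at $v=\rho$ and its derivative in $\rho$ is integrable, so we can differentiate under the integral sign. Let $z=v/\rho$. We use
\[
z+(1-z)\log(1-z)=\sum_{i\ge2}\frac{z^i}{i(i-1)}\ge\frac{z^2}2+\frac{z^3}6 .
\]
This gives
\[
\partial_\rho\log\Big(1-\frac v\rho\Big)^{\rho/2-1}
=\frac1{1-z}\left[\frac{z+(1-z)\log(1-z)}2-\frac z\rho\right]
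\ge\frac{v}{\rho^2(1-z)}\,\omega(v),
\]
where $\omega(v)=v/4+v^2/(12\rho)-1$. Consequently,
\[
P'(\rho)\ge\frac x{\pi\rho^2}\int_{x^2}^\rho\omega(v)\Big(1-\frac v\rho\Big)^{\rho/2-2}(v-x^2)^{-1/2}dv .
\]
Once normalized, the weight in this integral makes $(v-x^2)/(\rho-x^2)$ a Beta$(1/2,\rho/2-1)$ variable, with mean $1/(\rho-1)$. The mean of $v$ is thus
\[
\overline v=x^2+\frac{\rho-x^2}{\rho-1}\ge4-\frac2{\rho-1}\ge3 .
\]
Since $\omega$ is convex, its mean is at least
\[
\omega(\overline v)\ge-\frac1{2(\rho-1)}+\frac{9}{12\rho}=\frac{\rho-3}{4\rho(\rho-1)}>0 .
\]

\textbf{Case (ii).} Let $y=1-x^2/\rho$, so that $0<y\le1/10$. The substitution $v=x^2+(\rho-x^2)s$ gives
\[
P(\rho)=\frac x\pi\,\rho^{1/2}y^{(\rho-1)/2}\int_0^1\frac{(1-s)^{\rho/2-1}s^{-1/2}}{x^2+(\rho-x^2)s}\,ds .
\]
Let $s$ have a density proportional to this integrand. Then
\[
\frac{P'(\rho)}{P(\rho)}=\frac1{2\rho}+\frac{\log y}2+\frac{\rho-1}{2\rho}\Big(\frac1y-1\Big)
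+\frac{\E\log(1-s)}2-\E\left[\frac s{x^2+(\rho-x^2)s}\right].
\]
The last expectation is at most $1/\rho$. The density of $s$ is that of a Beta$(1,\rho/2)$ variable multiplied by a decreasing function. Hence $s$ is stochastically smaller than such a variable, and $\E\log(1-s)\ge-2/\rho$. Using $\rho>1.89$, we obtain
\[
\frac{P'(\rho)}{P(\rho)}\ge0.235\Big(\frac1y-1\Big)+\frac{\log y}2-0.794 .
\]
The right-hand side is decreasing in $y$ on $(0,1/10]$ and exceeds $0.16$ at $y=1/10$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:comb}}

Let $b_d=\binom\nu d^{-1}$ for $0\le d\le\nu$, so that $b_1=1/\nu$. For $p\le\nu$, we have $\binom pd b_d=\binom{\nu-d}{p-d}b_p$ and $\sum_{d=0}^p\binom{\nu-d}{p-d}=\binom{\nu+1}p$. It follows that $\sum_{d=0}^p\binom pdb_d=(\nu+1)/(\nu+1-p)$, that is,
\begin{equation}\label{eq:id}
f_\nu(p)=\sum_{d=1}^p\binom pd\frac{b_d}{b_1}.
\end{equation}

The ratio $b_{d+1}/b_d=(d+1)/(\nu-d)$ is increasing in $d$. Hence $b_p\,b_d/b_1\le b_{p+d-1}$ whenever $p,d\ge1$ and $p+d-1\le\nu$. Applying this repeatedly from $p=|e|$, we get
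\[
b_{|e|}\prod_{i\in e}\frac{b_{d_i}}{b_1}\le b_{\sum_{i\in e}d_i}\qquad\text{for all }1\le d_i\le r_i,
\]
with equality if all the $d_i$ equal one.

We now expand each $f_\nu(r_i)$ by \eqref{eq:id}, and set $d_i=0$ for $i\notin e$. The left-hand side of the lemma is then at most
\[
\sum_{(d_i)_{i\in E}\ne0}\ \prod_{i\in E}\binom{r_i}{d_i}\frac{b_{\sum_id_i}}{b_1}
=\sum_{d=1}^r\binom rd\frac{b_d}{b_1}=f_\nu(r),
\]
by Vandermonde's identity and \eqref{eq:id}. \hfill$\square$

\end{document}
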